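\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bbr}[1]{\langle\langle #1\rangle\rangle}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill\rule{1ex}{1ex}\vskip 1em}

\begin{document}

\begin{center}
{\bf Diffeomorphism-Invariant Spin Web States}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Let $G$ be a compact connected semisimple Lie group. Baez and Sawin averaged smooth $G$-spin networks over the diffeomorphism group, and Lewandowski and Thiemann did the same for nondegenerate spin webs with finitely many symmetries. We show that the Baez--Sawin inner product has a `faithful' extension to all spin webs: its null space is exactly the span of the differences $\Psi-g\Psi$. Every spin web then gives a continuous invariant functional on cylinder functions. For a class of webs that may be degenerate and may have infinitely many symmetries, including the problem example of Baez and Sawin, a renormalized group average gives a `rigging form', one that respects all invariant observables. Finally, in dimension at least three no rigging form on all spin webs is faithful: there is a product of three Wilson loops that is nonzero modulo diffeomorphisms but null for every rigging form.
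\end{abstract}

\section*{Introduction}

In the loop approach to quantum gravity the diffeomorphism constraint is solved by group averaging. One sums a state over its orbit, regards the sum as a linear functional on cylinder functions, and uses the same sum to define an inner product on the solutions. Ashtekar, Lewandowski, Marolf, Mour\~ao and Thiemann \cite{ALMMT} did this for real-analytic curves, where the states are spanned by spin networks. Smooth curves can meet infinitely often, so in the smooth category one needs the larger space $\Ss$ spanned by `spin webs' \cite{BS1}. This paper concerns how much of the construction survives on $\Ss$.

Let us first recall what is known. Baez and Sawin \cite{BS2} proved that a spin web state which is not a spin network state is orthogonal to all spin network states. Using this, they defined the average of a smooth spin network and obtained a positive semidefinite form on the span of spin network states. Their form is {\em faithful}, in the sense that its null space is spanned by the differences $\Psi-g\Psi$. They also gave a spin web made of four curves for which the method breaks down, and they left the averaging of spin webs open.

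Lewandowski and Thiemann \cite{LT} extended the averaging to spin webs satisfying two conditions. The web must have a finite symmetry group, and it must be `nondegenerate', meaning that the representations on overlapping curves never couple to the trivial representation. Fleischhack \cite{F2} proved a conjecture of theirs which implies that diffeomorphism-invariant operators respect these conditions. This matters because refined algebraic quantization \cite{ALMMT,GM} asks for a {\em rigging form}, an invariant form for which every invariant operator keeps its adjoint. To our knowledge neither condition has been removed since. The natural goal is a faithful rigging form on all of $\Ss$.

In Section 1 we prove two orthogonality results for arbitrary spin webs. The projections onto the states supported in closed sets preserve $\Ss$, and they commute with each other and with all invariant operators. Also, $\Ss$ is graded by a diffeomorphism invariant that we call width. In Section 2 we deduce that the theorem of Baez and Sawin extends to all spin webs, with no hypothesis on the web: there is a faithful invariant form on $\Ss$ extending theirs, and the functionals it defines are continuous. This extension involves choices and need not be a rigging form.

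In Sections 3 and 4 we construct rigging forms. We take a web with finitely many accumulation points, cut off the average near these points, and divide by a constant depending on the cutoff. Under two geometric conditions, which allow both degeneracy and infinite symmetry groups, all the cut-off averages lie in a single finite-dimensional space of sequences. One constant therefore renormalizes all of them. In Section 5 we apply this to the four-curve example of Baez and Sawin, where the constant is a factor of $7/12$ for each bubble.

Section 5 also shows that the natural goal cannot be reached. For every $G$ and every manifold of dimension at least three, we give a nondegenerate spin web state that is nonzero modulo diffeomorphisms but null for every rigging form, however constructed. If we change only the heights of the bubbles in this web, the same state has a nonzero average. We do not determine the common null space of all rigging forms, and we do not know whether a faithful rigging form exists in dimension two.

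Several ideas come from earlier work. Changing a connection on a single germ of a curve, and using such germs to prove independence of holonomies, are due to Fleischhack \cite{F1,F3}. The commutator argument in Proposition 2 is that of Lewandowski and Thiemann \cite{LT}. Gomberoff and Marolf \cite{GoM} studied renormalized averaging and observed that invariant operators preserve its rate of divergence. Our treatment of the tail of a web resembles that of a finitely correlated spin chain \cite{FNW}. The obstruction in Section 5 is analogous to the one for non-unimodular Lie groups \cite{GM,Ma}.

\section{Germs and supports}

Throughout, $G$ is a nontrivial compact connected semisimple Lie group, $M$ is a smooth paracompact manifold of dimension at least two, and $P\to M$ is a principal $G$-bundle. A {\em diffeomorphism\/} is an element of a fixed group $\D\subseteq{\rm Diff}(M)$. We assume that the elements of $\D$ lift to $P$ and that $\D$ contains the flows of all compactly supported vector fields.

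A {\em curve\/} is a piecewise smooth path, immersed on each piece, taken up to orientation-preserving reparametrization. An {\em arc\/} is a smoothly embedded curve. A {\em family\/} is a finite set of curves, and its {\em range\/} is the union of their images. A family {\em depends\/} on another if its curves are products of curves of the other and their inverses. A function depends on a family if it is a function of the holonomies along that family. We need only the following facts about generalized connections, the uniform measure $\mu_0$, and the special families called webs \cite{BS1,BS2,LT}.
\begin{enumerate}
\item[(a)] After choosing a point in each fiber of $P$, the space $\Ab$ of generalized connections consists of all maps $A$ from curves to $G$ with $A(c_2c_1)=A(c_2)A(c_1)$ and $A(c^{-1})=A(c)^{-1}$. Diffeomorphisms and gauge transformations preserve $\mu_0$.
\item[(b)] Every family depends on a web. The holonomies along the curves of a web are independent and Haar distributed.
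\item[(c)] No initial segment of a curve of a web lies on another curve of that web.
\end{enumerate}
In (b) we discard unused curves, so that each remaining curve is a subcurve of a given curve or of its inverse.

A {\em polynomial\/} is a finite linear combination of products of matrix elements of holonomies in finite-dimensional representations. The space $\Ss$ of gauge-invariant polynomials is the span of the spin web states. For a closed set $K\subseteq M$, let $\Ss_K$ consist of the elements of $\Ss$ that depend on curves in $K$. An {\em observable\/} is a linear map $O\colon\Ss\to\Ss$ that commutes with $\D$ and has an adjoint $O^*\colon\Ss\to\Ss$ for the $L^2$ inner product.

A {\em germ\/} at $z\in M$ is a class of arcs starting at $z$, two arcs being identified if they share an initial segment. It {\em lies in\/} a set if some representative does. It {\em occurs in\/} a curve if it is represented by a subarc of the curve or of its inverse.

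Given a germ $\xi$ at $z$ and $x\in G$, we transform $\Ab$ as follows. For an arc $c$ not having $z$ in its interior, replace $A(c)$ by $A(c)x$ if $c$ represents $\xi$, replace it by $x^{-1}A(c)$ if $c^{-1}$ represents $\xi$, and leave it alone otherwise. Extend to all curves by taking products. If we cut a family at $z$ and pass to a web, this transformation acts on the holonomies by left and right translations, so it preserves $\mu_0$. We obtain a unitary representation $\theta_\xi$ of $G$ on $L^2(\Ab)$, and the representations for different germs commute.

Let $\Pi_\xi^\rho$ be the isotypic projection of $\theta_\xi$ for the irreducible representation $\rho$, and write $\Pi_\xi$ when $\rho$ is trivial. A function in the range of $\Pi^\rho_\xi$ has {\em label\/} $\rho$ at $\xi$. These projections commute with each other and with gauge transformations, they preserve $\Ss$, and $g\Pi_\xi^\rho g^{-1}=\Pi^\rho_{g\xi}$. A function depending on a family has trivial label at every germ not occurring in the family.

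We will use the following local description. Given a family $C$ and a point $z$, choose short representatives $c_\xi$ of the finitely many germs at $z$ that occur in $C$. Then $C$ depends on the $c_\xi$ and on finitely many subcurves avoiding some open neighborhood $U_z$ of $z$. If a function depends on $C$, its component with labels $\rho_\xi$ at these germs is therefore a finite sum of terms
\begin{equation}\label{local}
F(A)\prod_\xi \rho_\xi(A(c_\xi))_{a_\xi b_\xi},
\end{equation}
where $F$ depends on subcurves avoiding $U_z$.

\begin{theorem}\label{support}
For closed $K\subseteq M$, let $E_K$ be the product of the projections $\Pi_\xi$ over all germs not lying in $K$. Then $E_K$ maps $\Ss$ onto $\Ss_K$, we have $E_KE_L=E_{K\cap L}$, and every observable commutes with $E_K$.
\end{theorem}

\begin{pf}
Let $\Psi\in\Ss$ depend on arcs $c_1,\dots,c_m$. Let $\mathcal Q_j$ be the set of products of curves in $K$ and subarcs of $c_1^{\pm1},\dots,c_j^{\pm1}$. Suppose a polynomial depends on curves in $\mathcal Q_j$, with $j\ge1$. Cut $c_j$ into consecutive pieces so that the polynomial depends on these pieces and on curves in $\mathcal Q_{j-1}$. If every germ occurring in a piece occurs in $\mathcal Q_{j-1}$, the piece belongs to $\mathcal Q_{j-1}$ by compactness. Otherwise the piece contains a germ $\xi$ occurring neither in $\mathcal Q_{j-1}$ nor in another piece. Then $\xi$ does not lie in $K$, and $\Pi_\xi$ integrates out the holonomy of that piece. Descending from $j=m$, we see that finitely many factors of $E_K$ carry $\Psi$ into $\Ss_K$. Since all the factors fix $\Ss_K$, this proves the first claim. The second holds because a germ lies in $K\cap L$ exactly when it lies in both sets.

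Now let $\Psi\in\Ss_K$, and let $\Phi=O\Psi$ depend on a family with range $R$. Every diffeomorphism fixing $K$ pointwise fixes $\Psi$, and hence $\Phi$. Suppose $\xi$ does not lie in $K$. On a representative of $\xi$ choose points $z_i\notin K$ converging to its starting point, and choose disjoint shrinking balls around them that miss $K$. Since $R$ is nowhere dense, there are arbitrarily small vector fields supported in these balls whose time-one maps move the $z_i$ off $R$. If they are small enough, their sum is smooth. Its time-one map $g$ fixes $K$ pointwise, and $g\xi$ does not lie in $R$. Thus
\[ \Pi_\xi\Phi=g^{-1}\Pi_{g\xi}\,g\Phi=\Phi . \]
So $O$ preserves $\Ss_K$. The same is true of $O^*$, and therefore $O$ commutes with $E_K$.
\end{pf}

In particular, for any $\Psi\in\Ss_K$ and $\Phi\in\Ss_L$ we have $\br{\Psi,\Phi}=\br{E_{K\cap L}\Psi,E_{K\cap L}\Phi}$.

Each germ has a tangent ray at its starting point. Let $W_N$ be the projection onto the functions with the following property: for every finite set of germs with a common tangent ray, only labels whose dimensions have product at most $N$ appear. We say these functions have {\em width\/} at most $N$. The projections $W_N$ increase with $N$ and commute with diffeomorphisms and gauge transformations.

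\begin{proposition}\label{width}
Each $W_N$ is an observable, and each element of $\Ss$ has finite width. For every family $C$, the projection $W_N$ maps the continuous functions depending on $C$ into a finite-dimensional space of polynomials.
\end{proposition}

\begin{pf}
In (\ref{local}), choose the $c_\xi$ so short that those with different tangent rays meet only at $z$. Cover the range of $C$ by the sets $U_z$ with $z$ in a finite set $Z$.

Consider a ray $u$ at a point $y\in U_z\setminus\{z\}$. The arcs $c_\xi$ through $y$ have a common tangent ray at $z$, and each contains at most one germ tangent to $u$. So the labels of (\ref{local}) at the germs tangent to $u$ are constituents of tensor products of disjoint sets of these $\rho_\xi$ or their duals. The product of their dimensions is at most the corresponding product at $z$. Hence, on functions depending on $C$, only the germs at points of $Z$ need to be tested, and $W_N$ acts as a finite sum of finite products of projections $\Pi_\xi^\rho$ at these germs. This gives the first two claims.

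Cut $C$ at the points of $Z$ and pass to a web. The projections just used preserve the space of functions depending on this web. By (c), the Peter--Weyl label of such a function on a curve of the web is its label at the initial germ of that curve. After applying $W_N$, these labels have dimension at most $N$. Since $G$ is semisimple, there are only finitely many such representations.
\end{pf}

\section{Invariant states from all spin webs}

Let $\N\subset\Ss$ be the span of the differences $\Psi-g\Psi$. Let $\Cyl$ be the space of gauge-invariant cylinder functions, that is, gauge-invariant continuous functions depending on a family. As in \cite{BS2}, a linear functional belongs to $\Cyl^*$ if, for each family, it is bounded in the sup norm on the functions depending on that family.

Write $\Ss_0$ for the span of the spin network states. Theorem 1 of \cite{BS2} gives an orthogonal decomposition $\Ss=\Ss_0\oplus\Ss_1$. Theorem 2 of \cite{BS2} gives a positive semidefinite Hermitian form on $\Ss_0$ with null space $\N\cap\Ss_0$. On states supported on two given graphs, this form is a finite sum of terms $\br{g\Psi,\Phi}$.

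\begin{theorem}\label{all}
The Baez--Sawin form extends to a positive semidefinite Hermitian form $\bbr{\cdot,\cdot}$ on $\Ss$ whose null space is exactly $\N$, and for which every functional $\bbr{\Psi,\cdot}$ extends to a diffeomorphism-invariant element of $\Cyl^*$. In particular, an element of $\Ss$ is annihilated by all invariant elements of $\Cyl^*$ if and only if it lies in $\N$.
\end{theorem}

\begin{pf}
The $W_N$ commute with the $E_K$, so they preserve $\Ss_0$ and hence $\Ss_1$. Setting $W_0=0$, Proposition \ref{width} gives a direct sum of $\D$-invariant subspaces
\[ \Ss=\Ss_0\oplus\bigoplus_{N\ge1}(W_N-W_{N-1})\Ss_1 . \]
The quotient $\Ss/\N$ splits accordingly. Put the Baez--Sawin inner product on its first summand and any inner product on each of the others, and declare the summands orthogonal. The pullback to $\Ss$ has null space $\N$.

If $\Psi$ has width at most $N$, then $\bbr{\Psi,\Phi}=\bbr{\Psi,W_N\Phi}$. On $\Ss_0$ this holds because $W_N$ commutes with $\D$, and on $\Ss_1$ it holds by construction. The right side is defined for all $\Phi\in\Cyl$ and is invariant. It is continuous because $W_N$ is bounded and of finite rank on the functions depending on any one family.
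\end{pf}

Following \cite{ALMMT,GM}, a {\em rigging form\/} is a positive semidefinite Hermitian form $\eta$ on $\Ss$ such that
\[ \eta(g\Psi,\Phi)=\eta(\Psi,\Phi),\qquad \eta(O\Psi,\Phi)=\eta(\Psi,O^*\Phi) \]
for all diffeomorphisms $g$ and observables $O$. Since $W_N$ is an observable, the last paragraph of the proof shows that $\eta(\Psi,\cdot)$ automatically extends to an invariant element of $\Cyl^*$. A finite sum of rigging forms is a rigging form, so the forms constructed below can be added to the known ones.

\section{Webs with finitely many wild points}

A point of a range $R$ is {\em wild\/} if no neighborhood of it in $R$ is a graph. A wild point of one range is wild in any range that contains it locally. In this section and the next, $R$ has finitely many wild points.

A {\em vertex\/} of $R$ is a point near which $R$ is not a smooth one-dimensional submanifold without boundary. An {\em edge\/} is a component of the complement of the vertices. Only finitely many edges leave any given neighborhood of the wild points. A germ lying in $R$ is {\em wild\/} if each of its representatives contains infinitely many vertices. Every curve in $R$ is a product of subcurves of closed edges, representatives of wild germs, and their inverses.

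An {\em exhaustion\/} is a sequence $\emptyset=\E_0\subseteq\E_1\subseteq\cdots$ of finite sets of edges, eventually containing each edge, with the following property. Each wild germ $\xi$ has a representative on which, for all large $k$, the edges outside $\E_k$ make up an initial segment $c_\xi^k$. For example, let $\E_k$ consist of the edges that reach distance greater than $1/k$ from the wild points, in some Riemannian metric. This works because the distance from the starting point increases along a short arc.

A {\em tail\/} $t$ is a finite set of wild germs $\xi$ labeled by nontrivial irreducible representations $\rho_\xi$. For large $k$, let $T_k$ be the span of the matrix elements of $\bigotimes_{\xi\in t}\rho_\xi(A(c^k_\xi))$. Its dimension does not depend on $k$. Let $\Pp_k$ be the space of polynomials in the holonomies of the edges in $\E_k$, where for an edge that is a circle we allow only class functions. Since $\theta_\xi$ translates $A(c_\xi^k)$ alone, all the holonomies just mentioned are independent and Haar distributed. The spaces $\Pp_k\otimes T_k$ increase with $k$, and we set
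\[ \U_t=\bigcup_k\Pp_k\otimes T_k,\qquad \Ss_t=\Ss\cap\U_t . \]
By gauge invariance, an element of $\Ss_R$ can be written in terms of whole edges and arcs $c_\xi^k$. So $\Ss_R$ is the orthogonal direct sum of the $\Ss_t$. We write $e_t$ for the corresponding projections.

For an edge $e$, let $p_e$ be the operator on $\U_t$ that integrates out the holonomy of $e$. It agrees with $\Pi_\xi$ for each germ $\xi$ along $e$. On $\Ss_R$ it agrees with $E_{R\setminus e}$, so it commutes with observables. We call
\[ D(\Phi)=\{e: p_e\Phi\ne0\} \]
the set of {\em removable\/} edges of $\Phi$. A nondegenerate spin web state with range $R$ has none.

An {\em operator of level $k$\/} on $\U_t$ is a finite sum of operators $|F\rangle\langle F'|\otimes\theta$. Here $F,F'\in\Pp_k$, the first factor acts on the variables in $\E_k$, and $\theta$ is a product of operators $\theta_\xi(x_\xi)$ with $\xi\in t$. These operators are closed under adjoints and commute with $p_e$ for $e\notin\E_k$.

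\begin{proposition}\label{simple}
Let $\Phi_0,\Phi\in\U_t$ with $\Phi_0\ne0$. For all large $k$ there is an operator $L$ of level $k$ with $\Phi=L\Phi_0$. In particular, $D(\Phi)\setminus D(\Phi_0)$ is finite.
\end{proposition}

\begin{pf}
Let $\rho=\bigotimes_\xi\rho_\xi$, an irreducible representation of $G^t$ on a space $V$. Identify $T_k$ with $V^*\otimes V$, so that the $\theta_\xi$ act on $V$. Contract $\Phi_0$ with all elements of $\Pp_k$ and apply all the operators $\theta$. The results span a subspace $Y_k\otimes V$ with $0\ne Y_k\subseteq V^*$. It suffices to show that $Y_k=V^*$ for large $k$.

For $l>k$ we have $A(c_\xi^k)=h_\xi A(c_\xi^l)$, where $h\in G^t$ is a function of the holonomies of the edges in $\E_l\setminus\E_k$. So $Y_l$ is spanned by the spaces $Y_k\,\rho(h)$, as $h$ runs over its possible values. One value is $h=1$, so the $Y_k$ increase and eventually equal some $Y$.

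For large $k$, the arcs $c_\xi^k$ traverse any common edge in the same direction, away from the wild point. Let $f_e$ be the indicator function of the set of $\xi\in t$ for which $c_\xi^k$ contains $e$. Varying only the holonomy of $e$, we see that $Y$ is invariant under $f_e\otimes\mathfrak g\subseteq\mathfrak g^t$, where $\mathfrak g$ is the Lie algebra of $G$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the real functions $f$ on $t$ for which $f\otimes\mathfrak g$ preserves $Y$ form an algebra. The $f_e$ have no common zero, and they separate points because the germs are distinct. So this algebra contains all functions, $Y$ is invariant under $G^t$, and $Y=V^*$.
\end{pf}

The {\em symmetry group\/} $\Gamma$ is the group of permutations of the oriented edges induced by diffeomorphisms preserving $R$. It acts on $\Ss_R$ and permutes the spaces $\U_t$.

Fix a nonzero $\Psi\in\Ss_t$. Let $\T$ be the smallest $\Gamma$-invariant set of tails that contains $t$, and that contains $t''$ whenever $t'\in\T$ and $e_{t''}Oe_{t'}\ne0$ for some observable $O$. Put
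\[ \Ss_\T=\bigoplus_{t'\in\T}\Ss_{t'},\qquad E_\T=\sum_{t'\in\T}e_{t'}E_R . \]
The projection $E_\T$ commutes with all observables. Since $D(e_{t''}O\Phi)\subseteq D(\Phi)$, Proposition \ref{simple} gives the following: if $t'\in\T$ and $\Phi\in\Ss_{t'}$, then $D(h\Phi)\setminus D(\Psi)$ is finite for some $h\in\Gamma$.

We call $\Psi$ {\em incompressible\/} if the following holds. Let $R'$ be any range that has the same wild points as $R$ and coincides with $R$ near them, and let $\F$ be a finite set of edges of $R'$. Then only finitely many images $gR$ arise from $R'$ by deleting finitely many edges in $\F\cup D(\Psi)$, along with any vertices left isolated. This is automatic when $D(\Psi)$ is finite, and so for all nondegenerate spin webs.

An element $\Phi\in\Ss_\T$ is {\em negligible\/} if $\prod_{e\in\F}(1-p_e)\Phi=0$ for some finite set $\F$ of edges. Equivalently, it is a finite sum of states each of which misses an edge. We say that an image $K=gR$ {\em contributes\/} to $\Phi\in\Ss$ if $E_\T g^{-1}\Phi$ is not negligible. This does not depend on the choice of $g$.

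\begin{proposition}\label{finite}
If $\Psi$ is incompressible, only finitely many images of $R$ contribute to any given $\Phi\in\Ss$.
\end{proposition}

\begin{pf}
First note that $K$ does not contribute if $E_K\Phi\in\Ss_L$ for a closed set $L\not\supseteq K$. Indeed, some edge $e$ of $K$ then has a point outside $L$, and $p_e$ fixes $E_K\Phi$.

Let $\Phi$ depend on $C$, and choose $c_\xi$ and $U_z$ as in (\ref{local}). For a set $J$ of the germs at $z$, put $R_J=\bigcup_{\xi\in J}c_\xi$. Shrink $U_z$ so that, for each $J$, the wild points of $R_J$ either accumulate at $z$ or avoid $U_z\setminus\{z\}$. Cover the range of $C$ by the $U_z$ with $z$ in a finite set $Z$. Splitting $\Phi$ into finitely many components, we may assume that it has definite labels at all germs at points of $Z$. Let $J_z$ be the set of germs at $z$ with nontrivial label. By (\ref{local}) and Theorem \ref{support}, $\Phi\in\Ss_{R'}$ for a range $R'$ contained in that of $C$ and satisfying $R'\cap U_z\subseteq R_{J_z}$ for all $z\in Z$.

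Suppose $K$ contributes. Then $K\subseteq R'$, and the germs in each $J_z$ lie in $K$ because $E_K\Phi\ne0$. So $K$, $R'$ and $R_{J_z}$ coincide near $z$. As $K$ has finitely many wild points, those of $R_{J_z}$ do not accumulate at $z$, and hence all wild points of $R'$ lie in $Z$. Thus $K$ and $R'$ have the same wild points and coincide near them.

If any image contributes, we may apply a diffeomorphism and assume that $R$ does. Then $\Phi$ has a single tail, which belongs to $\T$. After applying a further diffeomorphism preserving $R$, the set $D(E_R\Phi)\setminus D(\Psi)$ is finite. Proposition \ref{simple}, applied on $R'$ to $E_R\Phi$ and $\Phi$, now gives $D(\Phi)\subseteq\F\cup D(\Psi)$ for a finite set $\F$.

Let $K$ contribute, and let $e$ be one of the finitely many edges of $R'$ not contained in $K$. Then $E_K\Phi=E_Kp_e\Phi\in\Ss_{R'\setminus e}$. So $e\in D(\Phi)$, and $e$ is disjoint from $K$ by the first paragraph. Incompressibility leaves finitely many possibilities for $K$.
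\end{pf}

Let $\N_\T\subseteq\Ss_\T$ be spanned by the negligible elements and the differences $\Phi-g\Phi$ with $g\in\Gamma$. For incompressible $\Psi$ we can now sum over the images of $R$, defining
\[ \pi\colon\Ss\to\Ss_\T/\N_\T,\qquad \pi\Phi=\sum_{K=gR}[E_\T g^{-1}\Phi] . \]
This map is diffeomorphism-invariant and commutes with observables. Its restriction to $\Ss_\T$ is already onto. To see this, note that the images contributing to $\Phi\in\Ss_\T$ are subsets of $R$. For each proper one choose an edge not contained in it, and let $\F$ be the set of chosen edges. Then $\pi$ sends $\prod_{e\in\F}(1-p_e)\Phi$ to $[\Phi]$.

\section{Renormalized averaging}

It remains to average over $\Gamma$. Let $\Delta$ be the normal subgroup of $\Gamma$ consisting of the elements that move only finitely many oriented edges. These elements fix every wild germ. For $m\le n\le\infty$, let $\Delta_{m,n}$ consist of the elements of $\Delta$ fixing all oriented edges outside $\E_n\setminus\E_m$, where $\E_\infty$ is the set of all edges.

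We call $\Gamma$ {\em local\/} if there is a $\Gamma$-invariant exhaustion for which the index of $\Delta_{0,k}\Delta_{k,\infty}$ in $\Delta$ is bounded independently of $k$. A finite symmetry group is local, since we may replace $\E_k$ by the union of its translates. From now on we assume that $\Gamma$ is local and fix such an exhaustion.

For $m\le n<\infty$ define the orthogonal projection
\[ Q_{m,n}=\frac1{|\Delta_{m,n}|}\sum_{g\in\Delta_{m,n}}g\prod_{e\in\E_n\setminus\E_m}(1-p_e). \]
It preserves each $\U_t$, and it commutes with $\Gamma$, with observables, and with operators of level $m$. We identify two sequences indexed by $n$ if they agree for large $n$. Let $\X_t$ be the span of all the sequences
\[ n\mapsto\br{Q_{m,n}\Phi,\Phi'},\qquad m\ge0,\quad \Phi,\Phi'\in\U_t . \]

\begin{proposition}\label{rates}
The space $\X_t$ is finite-dimensional, and $\X_{t'}=\X_t$ for all $t'\in\T$.
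\end{proposition}

\begin{pf}
For large $k$, choose representatives $f$ of the cosets of $\Delta_{0,k}\Delta_{k,\infty}$ in $\Delta$, and put $\widetilde T_k=\sum_f fT_k$. The dimension of $\widetilde T_k$ is bounded in $k$, and its elements depend on curves avoiding the edges in $\E_k$. We claim that if $k\ge m$ and $\Phi\in\Pp_k\otimes T_k$, there is $\Phi^k\in\Pp_k\otimes\widetilde T_k$ with
\begin{equation}\label{push}
Q_{m,n}\Phi=Q_{k,n}\Phi^k\qquad\text{for all large } n.
\end{equation}
The normal subgroup $\Delta_{k,\infty}$ has finite index in $\Delta_{m,\infty}$. Let $g_1,\dots,g_r$ be coset representatives. For large $n$ they also represent the cosets of $\Delta_{k,n}$ in $\Delta_{m,n}$. Write $g_j=v_ju_jf_j$, where $v_j\in\Delta_{k,\infty}$, $u_j\in\Delta_{0,k}$, and $f_j$ is one of the chosen representatives. For large $n$ we have $Q_{k,n}v_j=Q_{k,n}$, so (\ref{push}) holds with
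\[ \Phi^k=\prod_{e\in\E_k\setminus\E_m}(1-p_e)\ \frac1r\sum_j u_jf_j\Phi . \]

By (\ref{push}), any finitely many elements of $\X_t$ lie, for some large $k$, in the span of the sequences $\br{Q_{k,n}\tau,\tau'}$ with $\tau\in\widetilde T_k$ and $\tau'\in T_k$. This span has bounded dimension, so $\X_t$ is finite-dimensional.

Clearly $\X_{gt'}=\X_{t'}$ for $g\in\Gamma$. Suppose next that $\Phi_0=e_{t''}O\Psi_0\ne0$ with $\Psi_0\in\Ss_{t'}$, and let $\Phi,\Phi'\in\U_{t''}$. By Proposition \ref{simple}, for large $k$ we can write $\Phi'=L\Phi_0$ with $L$ of level $k$. Let $\Phi''\in\Ss_{t''}$ be the average of $L^*\Phi^k$ over gauge transformations. Since $Q_{k,n}\Phi_0$ is gauge-invariant, for large $n$ we have
\[
\br{Q_{m,n}\Phi,\Phi'}=\br{L^*\Phi^k,Q_{k,n}\Phi_0}
=\br{\Phi'',Q_{k,n}O\Psi_0}=\br{Q_{k,n}e_{t'}O^*\Phi'',\Psi_0}.
\]
So $\X_{t''}\subseteq\X_{t'}$. Using $O^*$ gives the reverse inclusion.
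\end{pf}

Note that $Q_{0,n}\Phi\equiv\Phi$ modulo $\N_\T$. Suppose now that $\Psi\notin\N_\T$. Then $Q_{0,n}\Psi\ne0$ for all $n$, so $\X_{t'}\ne0$ for every $t'\in\T$. It follows that all but finitely many edges lie on the arcs $c_\xi^k$ with $\xi\in t'$, since otherwise each element of $\U_{t'}$ would be killed by $Q_{m,n}$ for large $n$. A symmetry fixing the germ $\xi$ maps $c_\xi^k$ onto itself for large $k$, and so fixes each edge on it. Hence a symmetry fixing all germs of $t'$ lies in $\Delta$, and $\Delta$ has finite index in the stabilizer $\Gamma_{t'}$.

For $\Phi,\Phi'\in\Ss_\T$ we may therefore define the {\em cut-off average}
\[ \eta_n(\Phi,\Phi')=\sum_{g\in\Gamma/\Delta}\br{Q_{0,n}\,g\Phi,\Phi'} . \]
Only the finitely many cosets carrying a tail of $\Phi$ to a tail of $\Phi'$ matter, and for large $n$ the choice of their representatives is irrelevant. The resulting sequence lies in $\X_t$. It is Hermitian in $\Phi$ and $\Phi'$, and it is eventually zero if either lies in $\N_\T$. Thus it is defined on $\Ss_\T/\N_\T$.

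\begin{theorem}\label{rig}
Let $R$ be a range with finitely many wild points and local symmetry group. Let $\Psi\in\Ss_t$ be incompressible, with $\Psi\notin\N_\T$. Then there are constants $a_n>0$ and a subsequence along which
\[ \eta(\Phi,\Phi')=\lim_n\ \frac{\eta_n(\pi\Phi,\pi\Phi')}{a_n} \]
exists for all $\Phi,\Phi'\in\Ss$. The limit is a rigging form and is not identically zero on $\Ss_\T$. If every sequence in $\X_t$ is $O(\eta_n(\Psi,\Psi))$, we may take $a_n=\eta_n(\Psi,\Psi)$. If $\dim\X_t=1$, no subsequence is needed and the null space of $\eta$ is exactly $\ker\pi$.
\end{theorem}

\begin{pf}
Modulo $\N_\T$, any $\Phi\in\Ss_\T$ is a finite sum of elements $\Phi_i\in\Ss_{t_i}$ with the $t_i$ in distinct $\Gamma$-orbits. Let $H_i$ be a set of representatives for the finite group $\Gamma_{t_i}/\Delta$. For large $n$,
\[ \eta_n(\Phi,\Phi)=\sum_i\frac1{|H_i|}\Bigl\|Q_{0,n}\sum_{h\in H_i}h\Phi_i\Bigr\|^2 . \]
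The $i$th vector is congruent to $|H_i|\Phi_i$ modulo $\N_\T$. So if $\Phi\notin\N_\T$, then $\eta_n(\Phi,\Phi)>0$ for all large $n$.

By Proposition \ref{rates}, the sequences $\eta_n(\Phi,\Phi)$ span a nonzero finite-dimensional space. Choose a basis $b^1,\dots,b^r$ from among them and put $a_n=\sum_ib_n^i$ for large $n$. The ratios $b_n^i/a_n$ lie in $[0,1]$, so they all converge along some subsequence, and their limits sum to $1$. By polarization, $\eta_n(\Phi,\Phi')/a_n$ converges along this subsequence for all $\Phi$ and $\Phi'$. The limit is a nonzero positive semidefinite form on $\Ss_\T/\N_\T$.

Observables commute with $\Gamma$ and with $Q_{0,n}$, so $\eta_n(O\Phi,\Phi')=\eta_n(\Phi,O^*\Phi')$. The map $\pi$ is invariant, commutes with observables, and maps $\Ss_\T$ onto the quotient. Hence $\eta$ is a rigging form that is nonzero on $\Ss_\T$.

If $\eta_n(\Psi,\Psi)$ dominates $\X_t$, we instead divide a basis of $\X_t$ by it and choose a subsequence along which these bounded ratios converge. If $\dim\X_t=1$, all the ratios are eventually constant, and the strict positivity above identifies the null space.
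\end{pf}

There is a simple test for the condition $\Psi\notin\N_\T$. Let $\mathbf 1\in\Ab$ assign the identity to every curve. For any fixed $\Phi\in\N_\T$, the number
\begin{equation}\label{test}
\Bigl(\prod_{e\in\E_n}(1-p_e)\,\Phi\Bigr)(\mathbf 1)
\end{equation}
vanishes for large $n$. So it is enough that this number be nonzero for $\Phi=\Psi$ and infinitely many $n$.

\section{Examples and a counterexample}

We first average the degenerate spin web of Baez and Sawin. We then treat two homeomorphic webs with infinite symmetry groups, of which one can be averaged and the other cannot. We use a chart with coordinates $(x,y)\in\R\times\R^{\dim M-1}$, and write $\mathbf e_1,\mathbf e_2$ for the first two basis vectors in the $y$ directions. The symmetries will be found with the following fact.

\begin{proposition}\label{tangent}
Let $y=u_i(x)$ be arcs leaving a point $v$ of the $x$-axis in the same direction, tangent to the axis. Suppose a diffeomorphism $g$ carries them to arcs $y=\tilde u_i(x)$ of the same kind. Let $\Lambda$ be the invertible map induced by $dg_v$ on the normal spaces to the axis, and let $x'$ be the first coordinate of $g(x,u_1(x))$. As we approach $v$,
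\[ \tilde u_i(x')-\tilde u_1(x')=\Lambda\bigl(u_i(x)-u_1(x)\bigr)+o\bigl(|u_i(x)-u_1(x)|\bigr). \]
\end{proposition}

\begin{pf}
Put $\delta=u_i(x)-u_1(x)$. Then $g(x,u_i(x))-g(x,u_1(x))=dg_v(0,\delta)+o(|\delta|)$. Slide the first point along its arc until its first coordinate is $x'$. This changes $x$ by $O(|\delta|)$, and it changes $y$ by $o(|\delta|)$ because the slope tends to zero.
\end{pf}

In the example of \cite[Section 4]{BS2}, $G={\rm SU}(2)$ and $M=\R^3$. The range $R$ is a chain of bubbles indexed by $i\in\mathbb Z$ and accumulating at two wild points. The $i$th bubble consists of the graphs of plus and minus a bump function of height $2^{-4^{|i|}}$, positive on an open interval and flat at its ends. Consecutive bubbles touch at one point. Four curves of spin $\frac12$ run along the chain. They are paired as $13|24$ on the two sides of each even bubble, and as $14|23$ on the two sides of each odd bubble. The state $\Psi$ is obtained by contracting both ends with the product of the singlets for the pairs $12$ and $34$.

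A symmetry permutes the bubbles by $i\mapsto\pm i+j$. A diffeomorphism changes the Hausdorff distance between the two sides of a bubble by a bounded factor, so $j=0$. By Proposition \ref{tangent}, whether a symmetry exchanges the sides of a bubble is determined by the sign of $\Lambda\mathbf e_1$ at either endpoint. It therefore exchanges the sides of all bubbles or of none. So $\Gamma$ is finite and $\Delta$ is trivial. (In particular a single bubble cannot be turned over, although this is used in \cite{BS2}. The difficulty described there remains, since displacing a removable edge gives infinitely many images of $\Psi$ not orthogonal to $\Psi$.) We let $\E_n$ consist of the edges of the bubbles with $|i|<n$.

All vertices of $R$ other than the wild points have valence four. Let $R'$ coincide with $R$ near the wild points, and let $K\subseteq R'$ be a range containing all but finitely many of the bubbles there. If $K$ omits part of one of these bubbles, the last such bubble before the wild point gives $K$ a non-wild vertex of smaller valence. Then $K$ is not an image of $R$. So $\Psi$ is incompressible, and the case $R'=R$ shows that $\pi\Psi=[\Psi]$.

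Applying $1-p_e$ on both sides of a bubble inserts the projection of $(\mathbb C^2)^{\otimes4}$ onto spin $1$ for both pairs. Call this projection $P$ for even bubbles and $P'$ for odd ones. In the two-dimensional space of invariant vectors, the three products of singlets span three distinct lines, no two orthogonal. There $P$ and $P'$ project onto the orthogonal complements of the lines for $13|24$ and $14|23$. So (\ref{test}) is nonzero for $\Psi$ and all $n$.

Both projections have rank $9$. Writing each as a product of two symmetrizers and counting cycles gives
\[ \tr(PP')=\tfrac1{16}(36+18+18+12)=\tfrac{21}4 . \]
The holonomy $H$ of an even bubble acts irreducibly on the range of $P$, so
\[ \int PHP'H^*P\,dH=\frac{\tr(PP')}9\,P=\frac7{12}\,P, \]
and likewise for odd bubbles. To compute $\br{Q_{k,n}\tau,\tau'}$ for $\tau,\tau'\in T_k$, we integrate first over the holonomies $A(c_\xi^n)$ and then over one bubble at a time. The result is a constant multiple of $(7/12)^{2n}$ for $n>k$. Hence $\dim\X_t=1$, and Theorem \ref{rig} shows that
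\[ \eta(\Phi,\Phi')=\lim_{n\to\infty}(12/7)^{2n}\,\eta_n(\pi\Phi,\pi\Phi') \]
is a rigging form on all of $\Ss$ with $\eta(\Psi,\Psi)>0$.

\medskip

For the second example, let $G$ be arbitrary and $\dim M\ge3$. On $(-1,1)$ put
\[ h(x)=e^{-1/(1-x^2)},\qquad w(x)=\int_0^x\frac{du}{(1-u^2)^2}. \]
Choose a smooth function $b\colon\R\to[0,1]$ that is positive exactly on $(\frac14,\frac34)$, and numbers $0<\kappa_j\le1$ for $j\in\mathbb Z$. Let $c_0$ be the segment of the axis from $p=(-1,0)$ to $q=(1,0)$, and let $c_\pm$ be the arcs from $p$ to $q$ given by
\[ y=\pm h(x)\sum_j\kappa_j\,b(w(x)-j)\,\mathbf e_1 . \]
They are smooth at the endpoints because the derivatives of $w$ grow polynomially in $1/(1-x^2)$. Close $c_0$ to a smooth circle by an arc $r$ from $q$ to $p$ that follows the axis for $1\le|x|\le2$ and otherwise avoids the box $|x|,|y|\le2$. Let $R$ be the union of these four arcs.

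The wild points of $R$ are $p$ and $q$. The arcs $c_+,c_-,c_0$ coincide on the segments $s_j=\{|w-j|\le\frac14\}$. Between $s_j$ and $s_{j+1}$ they form a bubble $B_j$ with three edges. Rotate about the axis in the $(\mathbf e_1,\mathbf e_2)$ plane, through an angle that equals $\pi$ near $B_j$ and falls to zero along the adjacent segments and away from the axis. This gives a diffeomorphism, the {\em flip\/} $f_j$, which exchanges the outer edges of $B_j$ and fixes all other edges.

Choose nontrivial irreducible representations $\alpha,\beta$ of real type, with different dimensions $d_\alpha,d_\beta$. These exist because the highest component of $V\otimes V^*$ is of real type for each irreducible $V$. Choose a nontrivial irreducible $\gamma$ such that
\[ V_-=\alpha\otimes\alpha\otimes\gamma,\qquad V_+=\beta\otimes\beta\otimes\gamma \]
have no invariant vectors. Any $\gamma$ of large enough dimension will do, and for ${\rm SU}(2)$ we may take $\alpha,\beta,\gamma$ of spins $1,2,\frac12$. Let $\ell_-$ be the loop formed by $c_+$ and $c_-$ between $p$ and the origin, and let $\ell_+$ be the loop they form between the origin and $q$. Our state is the product of Wilson loops
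\[ \Psi(A)=\tr\alpha(A(\ell_-))\ \tr\beta(A(\ell_+))\ \tr\gamma(A(rc_0)). \]
It has no removable edges. Evaluation at $\mathbf 1$ is diffeomorphism-invariant and $\Psi(\mathbf 1)\ne0$, so $\Psi\notin\N$. Let $t$ be the tail of $\Psi$, which consists of three germs at each wild point. Let $\V$ be the space of all elements of $\Ss_t$ with no removable edges.

We need an explicit description of $\V$. A {\em labeling\/} assigns nontrivial irreducible representations to the three edges of each bubble, equal to $(\alpha,\alpha,\gamma)$ for $j\ll0$ and to $(\beta,\beta,\gamma)$ for $j\gg0$. Let $V_j$ be their tensor product for $B_j$, and let $H_j$ be the holonomy of $B_j$ acting on $V_j$. Choose $G$-maps $X_j\colon V_{j-1}\to V_j$ and $X_\infty\colon V_+\to V_-$ that vanish on invariant vectors, with $X_j=1$ for large $|j|$. By the Peter--Weyl theorem, $\V$ is spanned by the functions
\[ \tr\bigl(X_\infty A(r)\cdots H_1X_1A(s_1)\,H_0X_0A(s_0)\,H_{-1}\cdots\bigr), \]
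where the infinite products at the two ends stand for holonomies along $c_+,c_-,c_0$. Different labelings give orthogonal functions. For equal labelings, Schur orthogonality for $G^3$ shows that the inner product is
\begin{equation}\label{product}
\prod_{j\in\mathbb Z\cup\{\infty\}}(X_j,X_j'),\qquad\text{where}\quad
(X,X')=\frac{\tr(X^*X')}{\sqrt{\dim V\dim V'}}
\end{equation}
for $X,X'\colon V\to V'$. Almost all the factors equal $1$.

Let $\sigma$ exchange the first two tensor factors. The flip $f_j$ replaces $X_j$ by $\sigma X_j$ and $X_{j+1}$ by $X_{j+1}\sigma$. For a sign $\varepsilon$ put $S_\varepsilon=(1+\varepsilon\sigma)/2$. Its squared norms on $V_-$ and $V_+$ are
\[ q_\varepsilon(\alpha)=\tfrac12(1+\varepsilon/d_\alpha),\qquad q_\varepsilon(\beta)=\tfrac12(1+\varepsilon/d_\beta). \]
For $\Psi$ itself, $X_0$ and $X_\infty$ are built from the invariant symmetric forms of $\alpha$ and $\beta$, so $\sigma$ fixes them on either side. All the other $X_j$ equal $1$.

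By Proposition \ref{tangent}, a symmetry takes the outer edges of a bubble to opposite sides of the image of its middle edge. So it takes middle edges to middle edges. An element of $\Gamma_t$ cannot exchange $p$ and $q$, since $d_\alpha\ne d_\beta$. It therefore acts by a translation of the index $j$ followed by flipping a set of bubbles. Near each end this set contains all of the bubbles or none.

\begin{theorem}\label{nogo}
\begin{enumerate}
\item[{\rm(a)}] If $\kappa_j=2^{-j^2}$, there is a rigging form with $\eta(\Psi,\Psi)=1$.
\item[{\rm(b)}] If $\kappa_j=1$ for all $j$, then $\V$ lies in the null space of every rigging form.
\end{enumerate}
In particular, if $\dim M\ge3$, no rigging form on $\Ss$ has null space $\N$.
\end{theorem}

\begin{pf}
(a) The function $h$ is even and satisfies $|d\log h/dw|\le2$. Comparing heights as in the first example, a symmetry must send each $B_j$ to $B_j$, or each $B_j$ to $B_{-j}$. For $n\ge1$ let $\E_n$ consist of $r$, the edges of the $B_j$ with $|j|<n$, and the segments adjacent to these bubbles. This exhaustion is invariant. The group $\Delta$ is the direct sum of the groups generated by the $f_j$, so $\Delta=\Delta_{0,k}\Delta_{k,\infty}$ and $\Gamma$ is local. Since $\Psi$ has no removable edges, it is incompressible, $\pi\Psi=[\Psi]$, and (\ref{test}) shows that $\Psi\notin\N_\T$.

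On $T_k$, averaging over the flips of consecutive bubbles replaces $\prod_jH_j$ by
\[ \prod_j\tfrac12(H_j+\sigma H_j\sigma)=\sum_{\varepsilon=\pm}\prod_jS_\varepsilon H_jS_\varepsilon . \]
Here we omit the holonomies of the segments, which commute with $\sigma$. Since $\int HS_\varepsilon H^*dH=q_\varepsilon\cdot1$, the space $\X_t$ lies in the span of the four sequences $(q_\varepsilon(\alpha)q_{\varepsilon'}(\beta))^n$.

The state $Q_{0,n}\Psi$ is obtained from $\Psi$ by replacing $X_j$ with $S_+$ for $-n<j\le n$, $j\ne0$. Each element of $\Gamma_t$ fixes this state once $n$ is large. So by (\ref{product}), $\eta_n(\Psi,\Psi)$ is eventually a positive multiple of $(q_+(\alpha)q_+(\beta))^n$. This sequence dominates $\X_t$, and Theorem \ref{rig} applies with $a_n=\eta_n(\Psi,\Psi)$.

(b) The vector field $(1-x^2)^2\partial_x-2x\,y\cdot\partial_y$ increases $w$ at unit speed and preserves $y/h(x)$. Multiply it by a cutoff function that equals $1$ on $|x|,|y|\le1$ and is supported in $|x|,|y|<2$. The time-one map $\varphi$ then preserves each of $c_\pm,c_0,r$ and carries $B_j$ to $B_{j+1}$. Every element of $\Gamma_t$ is a power of $\varphi$ followed by a set of flips.

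We first show that any operator $O_0$ on $\V$ that has an adjoint on $\V$ and commutes with $\Gamma_t$ extends to an observable. By Proposition \ref{simple}, each element of $\Ss_t$ has finitely many removable edges. So the projection $E_\V=\prod_e(1-p_e)\,e_tE_R$ maps $\Ss$ onto $\V$. The translates $g\V$ belonging to distinct pairs $(gR,gt)$ are orthogonal, because $E_K$ kills $\V$ when $K\not\supseteq R$ and because distinct tails are orthogonal. By Proposition \ref{finite}, each element of $\Ss$ has a nonzero component in only finitely many of these translates. So
\[ O=\sum_{(gR,gt)}gO_0E_\V g^{-1} \]
is an observable extending $O_0$, and its adjoint is obtained in the same way from $O_0^*$.

Next we simplify the states. Consider a labeling that takes its limiting values for $j<0$ and for $j\ge k$, and fix $X_\infty$. Let $\zeta$ be a tensor in the factors $X_0,\dots,X_k$, with components in the labelings obtained from this one by flips. Write $\Phi[\zeta]$ for the state with this tensor and with $X_j=1$ for all other integers $j$. We may translate, average over $f_0,\dots,f_{k-1}$, and decompose into eigenvectors. Thus, modulo $\N$, every element of $\V$ is a sum of states $\Phi[\zeta]$ with the following properties:
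\begin{itemize}
\item $\zeta$ is fixed by $f_0,\dots,f_{k-1}$;
\item $X_0\mapsto X_0\sigma$ multiplies $\zeta$ by a sign $\varepsilon$;
\item $X_k\mapsto\sigma X_k$ multiplies $\zeta$ by a sign $\varepsilon'$.
\end{itemize}
Fix such a $\zeta\ne0$, and define two tensors in the factors $X_0,\dots,X_{k+1}$:
\[ u=\zeta\otimes S_{\varepsilon'},\qquad v=S_\varepsilon\otimes\zeta . \]
In $v$ the labeling is translated by one step. We have
\[ \Phi[u]=\tfrac12(1+f_k)\Phi[\zeta],\qquad \Phi[v]=\varphi\,\tfrac12(1+f_{-1})\Phi[\zeta], \]
so both states are congruent to $\Phi[\zeta]$ modulo $\N$. On the other hand, by (\ref{product}),
\[ \|u\|^2=q_{\varepsilon'}(\beta)\|\zeta\|^2,\qquad \|v\|^2=q_\varepsilon(\alpha)\|\zeta\|^2 . \]
These numbers differ for every choice of signs, because $d_\alpha\ne d_\beta$.

Define $O_1$ on $\V$ as follows. On the labelings obtained from ours by flips, it applies $|v\rangle\langle u|$ to the factors $X_0,\dots,X_{k+1}$ and leaves the other factors alone. On all other labelings it is zero. The flips $f_0,\dots,f_k$ fix both $u$ and $v$. Through their action on these factors, $f_{-1}$ multiplies both by $\varepsilon$, and $f_{k+1}$ multiplies both by $\varepsilon'$. Hence $O_1$ commutes with every set of flips. No nontrivial translate of our labeling can be obtained from it by flips, since its two limiting values differ and are fixed by flips. So at most one term of
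\[ O_0=\sum_{j\in\mathbb Z}\varphi^jO_1\varphi^{-j} \]
is nonzero on any given labeling, and the same holds for the adjoint. The operator $O_0$ commutes with $\Gamma_t$, so it extends to an observable $O$. It satisfies
\[ O\Phi[u]=\|u\|^2\,\Phi[v],\qquad O^*\Phi[v]=\|v\|^2\,\Phi[u] . \]

Let $\eta$ be a rigging form. The identity $\eta(O\Phi[u],\Phi[v])=\eta(\Phi[u],O^*\Phi[v])$ now reads
\[ \|u\|^2\,\eta(\Phi[\zeta],\Phi[\zeta])=\|v\|^2\,\eta(\Phi[\zeta],\Phi[\zeta]) . \]
So $\eta(\Phi[\zeta],\Phi[\zeta])=0$, and $\Phi[\zeta]$ is null by the Cauchy--Schwarz inequality. This proves (b). The last assertion follows because $\Psi\in\V$ and $\Psi\notin\N$.
\end{pf}

By Theorem \ref{all}, the state in part (b) is detected by a continuous diffeomorphism-invariant functional. What fails is the compatibility of the inner product with observables. In dimension at least three, an extension of the Baez--Sawin form to all spin webs must therefore give up either faithfulness or this compatibility.

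\end{document}
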